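\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\V}{\mathrm V}
\newcommand{\ZZ}{\mathbb Z}

\title{Trivalent graphs with infinite vertex-stabilizers:\\ a proof by geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\'Arnad\'ottir, Lederle and M\"oller showed that a connected trivalent graph is a tree if it admits a vertex- and edge-transitive group of automorphisms with infinite vertex stabilizers. We give a short proof from the definitions, based on a shortest path to a vertex moved by an automorphism. We also give direct proofs of their classification of the $2$-ended graphs, their result on uniscalar groups and a theorem of Trofimov.
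\end{abstract}

\section*{Introduction}

The symmetry of a trivalent graph has been measured by the action on its $s$-arcs ever since Tutte's work on finite graphs, \cite{Tutte1947} and \cite{Tutte1959}. His theory extends to infinite graphs with finite vertex stabilizers, see \cite{DM}. Infinite stabilizers were treated by \'Arnad\'ottir, Lederle and M\"oller in \cite{ALM}. The purpose of this note is to simplify the proof of their main theorem.

\smallskip

{\bf Corollary \ref{cor:tree}.} (\cite[Corollary 3.4]{ALM})
{\em If a connected trivalent graph $\Gamma$ has a vertex- and edge-transitive group of automorphisms with infinite vertex stabilizers, then $\Gamma$ is the $3$-regular tree.}

\smallskip

The substance lies in the arc-transitive case, and there the earlier proofs known to us follow Tutte's plan. If the group is transitive on $s$-arcs but not on $(s+1)$-arcs, then an element fixing an $s$-arc also fixes its shifts by one step. Next one shows that repeated shifting leads from any $s$-arc to any other, so that the element is trivial. This is the role of \cite[(2.1)]{Tutte1959}, and of the connectedness of the iterated arc-digraphs in \cite[Sections 4.2 and 4.3]{GR} and \cite[Section 3]{ALM}. Finally one observes that transitivity on $s$-arcs for all $s$ is incompatible with a cycle.

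We keep Tutte's observation that an $s$-arc has only two extensions, and dispense with the other two steps. Take a non-trivial automorphism fixing a large ball, and a shortest path from the centre to a vertex that it moves. The last part of this path is an arc whose two extensions are interchanged. The path is also a geodesic, so one induction shows that {\em every} $s$-arc is a geodesic. No auxiliary digraph, shifting lemma or girth estimate is needed. The whole proof consists of the description of Case {\bf B} in Section~\ref{sec:cases} and Theorems~\ref{thm:A} and~\ref{thm:B}, and it quotes no other result.

The rest of the note treats the other three results highlighted in \cite{ALM}. The graphs $\Theta_s$ in the first of them are defined in Example~\ref{ex:theta}.

\smallskip

{\bf Theorem \ref{thm:two-ends}.}
{\em A connected, vertex-transitive, trivalent graph with two ends whose automorphism group has infinite vertex stabilizers is isomorphic to some $\Theta_s$.}

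\smallskip

The other two concern groups with a trivalent Cayley--Abels graph (Corollary~\ref{cor:uniscalar}) and trees in the square of a trivalent graph (Theorem~\ref{thm:Trofimov}). Their proofs in \cite{ALM} draw on a theorem of Jung and Watkins, the classification of digraphs in \cite{MPS}, the structure of $2$-ended groups and a formula for the scale function. Here they are derived from a count of arcs, Lemma~\ref{lem:layers}, without those results.

\section{Notation and preliminaries}

\subsection{Graphs and groups}

Graphs and digraphs have no loops and no repeated edges or arcs. An {\em $s$-arc} in a graph is a sequence of vertices $(\alpha_0,\dots,\alpha_s)$ in which consecutive terms are adjacent and $\alpha_{i-1}\neq\alpha_{i+1}$ for $0<i<s$. It is a {\em geodesic} if the distance from $\alpha_0$ to $\alpha_s$ is $s$. An {\em arc} is a $1$-arc.

In a digraph we write $\alpha\to\beta$ for an arc and put $\out(\alpha)=\{\beta\mid\alpha\to\beta\}$. An {\em $n$-walk} is a sequence $\alpha_0\to\dots\to\alpha_n$, with repetitions allowed. Connectedness and components of a digraph refer to the underlying undirected graph.

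Groups act on the right, and $G_\alpha$ is the stabilizer of $\alpha$ in $G$. Let $\Gamma$ be connected and locally finite, and let $G\leq\Aut(\Gamma)$ have infinite vertex stabilizers. The infinite group $G_\alpha$ cannot act faithfully on a ball around $\alpha$, because the ball is finite. Hence {\em every finite set of vertices is fixed pointwise by some non-trivial element of $G$.}

\subsection{Compactness}

This subsection is not needed for the main theorem. We give $\Aut(\Gamma)$ the topology of pointwise convergence. If $\Gamma$ is connected and locally finite, then the vertex stabilizers in a closed subgroup of $\Aut(\Gamma)$ are compact and open, see \cite[Lemma 1]{Woess}.

\begin{lemma}\label{lem:compact}
Let a topological group $G$ act on a graph with compact, open vertex stabilizers, and let $(\alpha_i)$ and $(\beta_i)$ be sequences of vertices. If any finitely many of the equations $\alpha_ig=\beta_i$ have a common solution $g\in G$, then all of them do.
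\end{lemma}

\begin{proof}
The solution sets are cosets of vertex stabilizers, so they are closed and compact. They have the finite intersection property.
\end{proof}

\section{The three cases}\label{sec:cases}

In Sections~\ref{sec:cases}--\ref{sec:C}, $\Gamma$ is a connected trivalent graph and $G\leq\Aut(\Gamma)$ is vertex-transitive with infinite vertex stabilizers. We use the division into cases of \cite[Section 2]{ALM}.

\medskip

Case {\bf A}: $G$ is arc-transitive.

\smallskip

Case {\bf B}: $G$ is edge-transitive but not arc-transitive. An orbit of $G$ on arcs then contains exactly one of the two arcs of each edge, so it is an orientation $\Gamma_+$ of $\Gamma$. Its in- and out-degrees are constant and positive, with sum $3$. After passing to the opposite orbit if necessary, each vertex has exactly one in-neighbour, its {\em parent}.

\smallskip

Case {\bf C}: $G$ is not edge-transitive. Then $G_\alpha$ is not transitive on the neighbours of $\alpha$. Nor does it fix them all, since otherwise an element fixing any vertex would fix its neighbours and, by connectedness, be trivial. So $G_\alpha$ fixes one neighbour $\alpha'$ and is transitive on the other two. Clearly $(\alpha g)'=\alpha'g$ for $g\in G$. The arcs $(\alpha,\alpha')$ form one orbit of $G$ and the remaining arcs form another. If $(\alpha',\alpha)$ were in the second orbit, $G$ would be edge-transitive. Hence $\alpha''=\alpha$, and the edges $\{\alpha,\alpha'\}$ form a perfect matching. They are called {\em red} and the other edges {\em blue}.

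\begin{example}\label{ex:theta}
For $s\geq0$ let $P_s$ be the digraph on $\ZZ\times\{0,1\}^{s+1}$ with arcs
$$(i,x_0\dots x_s)\to(i+1,x_1\dots x_{s+1}).$$
The graph $\Theta_s$ has two adjacent vertices $\alpha_-,\alpha_+$ for each vertex $\alpha$ of $P_s$, and an edge $\{\alpha_+,\beta_-\}$ for each arc $\alpha\to\beta$. It is connected, trivalent and $2$-ended. Its automorphisms include the shift $i\mapsto i+1$, the reflection $(i,x_0\dots x_s)_\pm\mapsto(-i,x_s\dots x_0)_\mp$ and, for each $t\in\{0,1\}^{\ZZ}$, the map replacing each $x_j$ by $x_j+t_{i+j}$ modulo $2$. So $\Theta_s$ is vertex-transitive with infinite vertex stabilizers. These are the graphs $\Theta_s$ of \cite[Section 5]{ALM}, written in coordinates.
\end{example}

\section{Edge-transitive actions}

\begin{theorem}\label{thm:A}
In Case {\bf A} the graph $\Gamma$ is a tree, and $G$ is transitive on the $s$-arcs for every $s\geq1$.
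\end{theorem}

\begin{proof}
We show by induction that the $s$-arcs form a single orbit and are geodesics. For $s=1$ this is the hypothesis. Assume that it holds for $s$.

Choose $g\neq1$ in $G$ fixing pointwise the ball of radius $s$ around a vertex $\alpha$. A shortest path from $\alpha$ to the set of vertices moved by $g$ has length at least $s+1$. Let $P=(\beta_0,\dots,\beta_{s+1})$ be its final segment of length $s+1$. Then $P$ is a geodesic, and $g$ fixes $\beta_0,\dots,\beta_s$ but moves $\beta_{s+1}$. As $\Gamma$ is trivalent, $P$ and $Pg$ are the only $(s+1)$-arcs beginning with $(\beta_0,\dots,\beta_s)$. By the induction hypothesis, every $(s+1)$-arc is taken by an element of $G$ to one of these two, and therefore lies in the orbit of the geodesic $P$. This completes the induction.

Going once round a cycle would give an $s$-arc that is not a geodesic. So $\Gamma$ is a tree.
\end{proof}

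\begin{theorem}\label{thm:B}
In Case {\bf B} the graph $\Gamma$ is a tree, and $G$ is transitive on the $s$-walks of $\Gamma_+$ for every $s\geq 1$.
\end{theorem}

\begin{proof}
A cycle has as many edges as vertices, and no two edges point to the same vertex. So a cycle contains the incoming edge of each of its vertices, and it is traced out from any one of them by passing repeatedly to the parent. Thus a vertex lies on at most one cycle, and one of its three edges lies on none. By edge-transitivity no edge lies on a cycle.

An $s$-walk in $\Gamma_+$ is determined by its last vertex, so the second assertion follows from vertex-transitivity.
\end{proof}

Together these prove the main theorem.

\begin{corollary}\label{cor:tree}
If a connected trivalent graph $\Gamma$ has a vertex- and edge-transitive group of automorphisms with infinite vertex stabilizers, then $\Gamma$ is the $3$-regular tree.
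\end{corollary}

\begin{remark} $ $
\begin{enumerate}
\item The passage from $s$ to $s+1$ by interchanging two extensions is Tutte's, see \cite[(2.2)]{Tutte1959}. Looking at a nearest moved vertex is a familiar device; the point here is that it replaces the rest of his argument. The proof of Theorem~\ref{thm:B} is a shortened form of the in-degree argument in \cite[Theorem 3.3]{ALM}.
\item The first $r$ steps of the induction need only one element $g\neq1$ fixing a ball of radius $r$. So in any connected, arc-transitive, trivalent graph with a cycle of length at most $2r+1$, an automorphism is determined by its restriction to a ball of radius $r$.
\end{enumerate}
\end{remark}

The statements about ends in \cite[Theorems 3.2 and 3.3]{ALM} follow by compactness, as they do there.

\begin{corollary}
In Case {\bf A}, if $G$ is closed then it is $2$-transitive on the ends of $\Gamma$. In Case {\bf B}, $G$ fixes an end $\omega$, and if $G$ is closed then it is transitive on the other ends.
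\end{corollary}

\begin{proof}
Any two ends of a tree are joined by a line. In Case {\bf A} apply Theorem~\ref{thm:A} and Lemma~\ref{lem:compact} to two such lines. In Case {\bf B} each vertex starts a ray of successive parents. For adjacent vertices one of these rays contains the other, so they all belong to one end $\omega$, which $G$ fixes. The line from $\omega$ to any other end is a directed walk in $\Gamma_+$, so Theorem~\ref{thm:B} and Lemma~\ref{lem:compact} apply.
\end{proof}

\section{Actions with two orbits on edges}\label{sec:C}

Assume that we are in Case {\bf C}. Define a $G$-invariant digraph $D$ on $\V\Gamma$ by
$$\alpha\to\beta\quad\Longleftrightarrow\quad\{\alpha',\beta\}\text{ is a blue edge.}$$
All its in- and out-degrees are $2$, and $\alpha\to\beta$ holds if and only if $\beta'\to\alpha'$. So if $C$ is a component of $D$, then so is $C'=\{\alpha'\mid\alpha\in C\}$. The neighbours of $\alpha$ in $\Gamma$ are $\alpha'$ and the two vertices of $\out(\alpha')$. Hence $C\cup C'$ is closed under adjacency in $\Gamma$, and
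\begin{equation}\label{eq:components}
\V\Gamma=C\cup C'.
\end{equation}

\begin{theorem}{\rm (Cf.\ \cite[Theorem 4.5]{ALM})}\label{thm:C}
For every $n\geq0$ the group $G$ is transitive on the $n$-walks of $D$.
\end{theorem}

\begin{proof}
The case $n=0$ is vertex-transitivity. Suppose that $G$ is transitive on $n$-walks but not on $(n+1)$-walks. An element fixing an $n$-walk cannot interchange its two forward extensions, since every $(n+1)$-walk can be mapped to one of them. The same holds for the two backward extensions. So an element fixing $n+1$ consecutive terms of a two-way infinite walk fixes all its terms.

Choose $g\neq1$ in $G$ fixing pointwise an $n$-walk starting at $\alpha$ and one starting at $\alpha'$. Let $X$ be the union of the two-way infinite walks that $g$ fixes pointwise, so $\alpha,\alpha'\in X$. If $\beta$ lies on such a walk $W$, then each in- or out-neighbour of $\beta$ lies on a two-way infinite walk sharing an infinite half with $W$, and therefore belongs to $X$. Thus $X$ contains the components of $\alpha$ and $\alpha'$. By \eqref{eq:components} we get $g=1$, a contradiction.
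\end{proof}

Let $D^n(\alpha)$ be the set of last vertices of the $n$-walks starting at $\alpha$. By Theorem~\ref{thm:C} it is an orbit of $G_\alpha$. Its size $d_n$ does not depend on $\alpha$. The study of such numbers goes back to Cameron, Praeger and Wormald \cite{CPW}, and the following alternative is a more explicit form of \cite[Lemma 5.1]{ALM} and the remark after it. Call a digraph {\em layered} if its vertex set is partitioned into finite sets $L_i$, $i\in\ZZ$, with every arc going from some $L_i$ to $L_{i+1}$.

\begin{lemma}\label{lem:layers}
One of the following holds.
\begin{enumerate}
\item[{\rm (i)}] $d_n=2^n$ for all $n$.
\item[{\rm (ii)}] $D$ has exactly two components $C$ and $C'$, and $C$ is layered. Its layers $L_i$ and the sets $L_i'$ are the orbits of the normal subgroup $N$ of $G$ generated by the vertex stabilizers. The quotient graph $\Gamma/N$ is a line.
\end{enumerate}
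\end{lemma}

\begin{proof}
All vertices of the orbit $D^{n+1}(\alpha)$ have the same number $k_n\in\{1,2\}$ of in-neighbours in $D^n(\alpha)$. Counting arcs gives $2d_n=k_nd_{n+1}$. Suppose that (i) fails. Then $k_n=2$ and $d_{n+1}=d_n$ for some $n$.

Take a two-way infinite walk $(\alpha_i)$ and put $L_i=D^n(\alpha_i)$. The inclusion $L_{i+1}\subseteq D^{n+1}(\alpha_i)$ is an equality because the sizes agree. So $L_{i+1}$ is the set of out-neighbours of $L_i$ and, as $k_n=2$, the set of in-neighbours of $L_{i+1}$ is $L_i$. Hence $C=\bigcup L_i$ is a component of $D$.

If $\gamma\in L_i$ then $D^n(\gamma)\subseteq L_{i+n}$, again with equality. So if $L_i$ met $L_j$ for some $j\neq i$, we would have $L_{i+n}=L_{j+n}$. Each $L_k$ determines $L_{k-1}$ and $L_{k+1}$, so the sequence $(L_k)$ would be periodic and $C$ finite. This contradicts \eqref{eq:components}, since $\Gamma$ is infinite. Thus $C$ is layered.

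Put $h(\gamma)=i$ for $\gamma\in L_i$. The setwise stabilizer of $C$ in $G$ is transitive on $C$, and by connectedness each of its elements changes $h$ by a constant. If $C'=C$, then $h(\gamma')-h(\gamma)$ is invariant under this group and hence constant on $C$. But it decreases by $2$ along every arc. So $C'\neq C$.

For $\gamma\in C$ the group $G_\gamma=G_{\gamma'}$ preserves $C$ and $h$, and hence each $L_i$ and $L_i'$. The group $G_{\alpha_i}$ is transitive on $L_i$ and on $L_i'$. These sets are therefore the orbits of $N$. Red edges join $L_i$ to $L_i'$ and blue edges join $L_i'$ to $L_{i+1}$, so $\Gamma/N$ is a line.
\end{proof}

\section{Graphs with two ends}

The {\em arc-digraph} of a digraph has the arcs as its vertices, with $e\to f$ when $e$ ends where $f$ begins. Labelling the arc displayed in Example~\ref{ex:theta} by $(i,x_0\dots x_{s+1})$ shows that the arc-digraph of $P_s$ is $P_{s+1}$.

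The next lemma is a version of \cite[Corollary 16]{MPS} for degree $2$. The strategy of finding complete bipartite pieces and recognizing an arc-digraph is due to M\"oller, Poto\v{c}nik and Seifter.

\begin{lemma}\label{lem:digraphs}
Let $\Delta$ be a connected layered digraph with all in- and out-degrees $2$. If some $H\leq\Aut(\Delta)$ is vertex-transitive with infinite vertex stabilizers, then $\Delta\cong P_s$ for some $s\geq0$.
\end{lemma}

\begin{proof}
Counting arcs shows that all layers have the same size $m\geq2$. We use induction on $m$. If $m=2$ then $\Delta\cong P_0$, so let $m>2$.

Some $g\neq1$ in $H$ fixes a layer pointwise. Hence there are two consecutive layers such that $g$ fixes one pointwise and moves a vertex $\beta$ of the other. Then $\beta$ and $\beta g$ have the same in-neighbours or the same out-neighbours. In either case two distinct vertices have the same out-neighbours. By transitivity every vertex shares its out-neighbours with a second vertex. As the in-degree is $2$, the pairs $\out(\alpha)$ partition $\V\Delta$.

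Form $\Sigma$ with these pairs as vertices and, for each $\alpha\in\V\Delta$, an arc from the pair containing $\alpha$ to the pair $\out(\alpha)$. Then $\Delta$ is the arc-digraph of $\Sigma$. Moreover $\Sigma$ is connected, has in- and out-degree $2$ and layers of size $m/2$, and $H$ is transitive on its arcs and vertices. If two arcs of $\Sigma$ were parallel, then every arc would be doubled and connectedness would give $m/2=1$. So arcs are determined by their end-vertices, and $H$ acts faithfully on $\V\Sigma$. The stabilizer of the vertex $\out(\alpha)$ contains $H_\alpha$ and is infinite. By induction $\Sigma\cong P_s$ for some $s$, and then $\Delta\cong P_{s+1}$.
\end{proof}

\begin{theorem}{\rm (\cite[Theorem 5.2]{ALM})}\label{thm:two-ends}
A connected, vertex-transitive, trivalent graph $\Gamma$ with two ends whose automorphism group has infinite vertex stabilizers is isomorphic to some $\Theta_s$.
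\end{theorem}

\begin{proof}
By Corollary~\ref{cor:tree} the group $G=\Aut(\Gamma)$ is in Case {\bf C}. We recall the standard reason why $\Gamma$ has linear growth. Let $S$ be a finite set of vertices separating the two ends, let $c$ be its diameter in $\Gamma$, and let $\alpha\in S$. Apply K\"onig's lemma to the geodesics from $\alpha$ into each of the two infinite components of $\Gamma-S$. This gives geodesic rays $R_1,R_2$ starting at $\alpha$, one in each end. Every translate $Sg$ separates the ends and so meets $R_1\cup R_2$. Thus every vertex is within distance $c$ of $R_1\cup R_2$, and the ball of radius $r$ around $\alpha$ has $O(r)$ vertices.

The set $D^n(\alpha)$ lies in the ball of radius $2n$, so alternative (ii) of Lemma~\ref{lem:layers} holds. The setwise stabilizer of $C$ is transitive on $C$, contains all vertex stabilizers, and is faithful on $C$ by \eqref{eq:components}. Lemma~\ref{lem:digraphs} identifies the digraph $C$ with some $P_s$. The map given by $\gamma\mapsto\gamma_-$ and $\gamma'\mapsto\gamma_+$ for $\gamma\in C$ is then an isomorphism from $\Gamma$ to $\Theta_s$.
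\end{proof}

\section{Totally disconnected, locally compact groups}

A {\em Cayley--Abels graph} for a totally disconnected, locally compact group is a connected, locally finite graph on which the group acts vertex-transitively with compact, open vertex stabilizers. The group is {\em uniscalar} if each of its elements normalizes some compact, open subgroup.

\begin{corollary}{\rm (\cite[Corollary 6.3]{ALM})}\label{cor:uniscalar}
A uniscalar, totally disconnected, locally compact group $G$ with a trivalent Cayley--Abels graph $\Gamma$ has a compact, open, normal subgroup.
\end{corollary}

\begin{proof}
If the image of $G$ in $\Aut(\Gamma)$ has finite vertex stabilizers, then the kernel of the action is closed and of finite index in $G_\alpha$, so it is compact and open. Otherwise the image is in one of our three cases. In Case {\bf C} with alternative (ii), the normal subgroup generated by the vertex stabilizers has finite orbits. It thus contains $G_\alpha$ with finite index, and is compact and open.

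We show that the remaining possibilities cannot occur. Let $\alpha_0,\alpha_1,\dots$ be a ray of $\Gamma$ in Case {\bf A}, an infinite walk of $\Gamma_+$ in Case {\bf B}, and an infinite walk of $D$ in Case {\bf C} with alternative (i). Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} give $|\alpha_nG_{\alpha_0}|\geq2^n$. With Lemma~\ref{lem:compact} they also give $g\in G$ such that $\alpha_ig=\alpha_{i+1}$ for all $i$. Let $U$ be a compact, open subgroup normalized by $g$. Then $\alpha_nU=\alpha_0g^nU=\alpha_0Ug^n$ has the same finite size for all $n$. The compact group $G_{\alpha_0}$ is covered by finitely many right cosets of $U$, say $k$. So $2^n\leq k|\alpha_0U|$ for all $n$, which is impossible.
\end{proof}

\section{Trofimov's theorem}

Let $\Gamma_2$ be the graph on $\V\Gamma$ in which two vertices are adjacent when their distance in $\Gamma$ is $1$ or $2$. The following was proved by Trofimov in 1984. We take its formulation from \cite[Theorem 7.2]{ALM}, making connectedness explicit, and we construct the tree in the same way as there.

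\begin{theorem}\label{thm:Trofimov}
Let $\Gamma$ be a connected, vertex-transitive, trivalent graph. Then $\Gamma_2$ contains a $3$-regular tree, or $G=\Aut(\Gamma)$ has a compact, normal subgroup $N$ such that $\Aut(\Gamma/N)$ has finite vertex stabilizers.
\end{theorem}

\begin{proof}
If $G$ has finite vertex stabilizers, take $N=\{1\}$. In Cases {\bf A} and {\bf B} the graph $\Gamma$ is itself the $3$-regular tree. In Case {\bf C} with alternative (ii), the subgroup $N$ of Lemma~\ref{lem:layers} is compact, as in the last proof, and $\Gamma/N$ is a line.

Suppose finally that alternative (i) holds, and take an arc $\beta\to\alpha$ of $D$. The sets $D^n(\alpha)$, $n\geq0$, are orbits of $G_\alpha$ of different sizes, so they are disjoint. Since $d_n=2^n$, different walks from $\alpha$ end at different vertices, and so these walks form a binary tree with root $\alpha$. Apply the arc-reversing map $\gamma\mapsto\gamma'$ to the corresponding tree with root $\beta'$. This shows that the walks ending at $\beta$ form a binary tree with root $\beta$. A vertex common to the two trees would give $\alpha\in D^k(\alpha)$ for some $k\geq1$, contrary to the disjointness of $D^k(\alpha)$ and $D^0(\alpha)$. So the two trees and the edge $\{\beta,\alpha\}$ form a $3$-regular tree. It lies in $\Gamma_2$ because every arc of $D$ joins vertices at distance at most $2$ in $\Gamma$.
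\end{proof}

\end{document}
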